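\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ot}{\mathcal{O}^t}
\newcommand{\St}{\mathscr{S}^t}
\newcommand{\Sw}{\mathscr{S}^t_\omega}
\newcommand{\Op}{\mathrm{Op}^c(X_{sa})}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\zcz}{z^{-1}\C[z^{-1}]}
\newcommand{\zl}{z^{-1/l}\C[z^{-1/l}]}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
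\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{\bf An elementary proof of full faithfulness for twisted tempered solutions on complex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G. Morando proved that tempered holomorphic solutions, twisted by an exponential with a pole of order at least $k$, give a fully faithful functor on good models of Katz invariant less than $k$. We deduce this theorem from the intermediate value theorem and a bound on one derivative, without computing the sheaves involved. Further, using the Hukuhara--Turrittin Theorem, we extend it to all germs of meromorphic connections of Katz invariant less than $k$. The extension corrects a second statement in Morando's preprint.
\end{abstract}

{\small\noindent\emph{2020 MSC.} Primary 34M35; Secondary 32C38, 34M40.\\
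\emph{Keywords and phrases:} meromorphic connections, tempered solutions, subanalytic site, Stokes directions.}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A regular holonomic $\D$-module can be recovered from its holomorphic solutions, by the Riemann--Hilbert correspondence \cite{K84}. An irregular one cannot. On a curve, the missing information is the exponential growth of the solutions, which P. Deligne and B. Malgrange record by a filtration (see \cite{DMR}, \cite{Mal}).

M. Kashiwara and P. Schapira proposed to record growth by a sheaf on the subanalytic site $X_{sa}$. They introduced the sheaf of tempered holomorphic functions in \cite{KS01}. In \cite{KS03} they computed the sheaf $\St(\M)$ of tempered solutions for $\M=\Lc^{1/z}$, where $\Lc^\phi$ denotes the connection generated by $e^\phi$. The functor $\St$ still loses information, since $e^\phi$ and $e^{2\phi}$ are tempered on the same sets. G. Morando found that a twist repairs this defect for good models, that is, for finite sums of connections $\Lc^\phi\otimes\Rc$ with $\phi\in\zcz$ and $\Rc$ regular. Let $\mathsf{GM}_k$ be the category of those in which every $\phi$ has a pole of order less than $k$, and let $\omega\in\zcz$ have a pole of order $n\geq k$. The main theorem of \cite{Mor}, numbered 3.1.5 there,\footnote{All references to statements of \cite{Mor} are to the arXiv text of December 2007. We have not compared it with the journal version.} says that
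$$\Sw:=\St(\,\cdot\otimes\Lc^\omega):\ \mathsf{GM}_k^{\mathrm{op}}\longrightarrow\Mod(\C_{X_{sa}})$$
is fully faithful.

Let us recall how it is proved in \cite{Mor}. First, all the subanalytic open sets on which $e^\phi$ is tempered are determined, by means of the Curve Selection Lemma, \L ojasiewicz's inequality and the pull-back theorem of \cite{Mor07}. Next, these families of sets are compared for different $\phi$, using a change of coordinate given by Puiseux's theorem. Finally, the sheaves of tempered solutions are written as inductive limits over the sets $\{\re\phi<A\}$, and their morphisms are computed from the homotopy type of these sets. Later, A. D'Agnolo and M. Kashiwara generalized the inductive limit formula to any dimension, starting from the example of \cite{KS03} and an inverse image theorem of \cite{KS01} (see \cite[\S2]{DK12}, \cite[\S6]{DK16}). By adding a variable they also obtained a fully faithful functor on all holonomic modules \cite{DK16}. That functor is different from $\Sw$, and we know of no other published proof of Morando's theorem.

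In this paper we prove the theorem directly ({\bf Theorem \ref{thm_good}}), with none of the tools just listed. A morphism between sheaves of tempered solutions is the multiplication by a holomorphic matrix $G$ on the punctured disc, so the only question is whether $G$ is meromorphic. To answer it, we need not know all the sets on which a solution is tempered. We test the morphism on one set, $\{\re(\omega+\phi)<1\}$ intersected with a sector, and at one sequence of points, lying on the curve $\re(\omega+\phi)=0$. A point $z$ of this sequence is at distance at least $|z|^{n+2}$ from the boundary of the set, so temperedness gives a bound by a power of $|z|$. Two ingredients are borrowed. Sublevel sets of the real part of the exponent come from \cite{KS03}. The choice of the direction of the sequence, among directions spaced by $\pi/n$, comes from the proof of \cite[Proposition 2.2.1]{Mor}.

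The same test shows that $\Sw$ is fully faithful on \emph{all} germs of meromorphic connections of Katz invariant less than $k$ ({\bf Theorem \ref{thm_all}}). To our knowledge this is new. Its proof adds two classical tools: the Hukuhara--Turrittin Theorem, already applied to tempered solutions in \cite{Mar}, \cite{Mor07} and \cite{Mor}, and the Phragm\'en--Lindel\"of argument. In \cite[Theorem 3.2.2]{Mor} it is stated that, for $n>k$, the sheaf $\Sw(\M)$ determines and is determined by the monodromy of $\M$ together with its determinant polynomials and their multiplicities. We recover the first implication in a stronger form ({\bf Corollary \ref{cor_iso}}). The second implication is false ({\bf Example \ref{ex}}).

There are three sections.

{\bf Section 1} fixes the notation and translates the definitions into the language of differential systems.

{\bf Section 2} contains two lemmas on exponentials. One provides the test set and the sequence, the other the direction.

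In {\bf Section 3} we prove full faithfulness, first for good models and then in general.

\section{Notations and review}

This section collects definitions and classical facts. Our references are \cite{KS01} for tempered functions and \cite{Mal}, \cite{Was} for connections.

\subsection{Tempered holomorphic functions}

Let $X$ be an open disc centered at $0\in\C$, possibly $\C$ itself, and let $X^*:=X\setminus\{0\}$. We write $\Op$ for the family of relatively compact subanalytic open subsets of $X$, and $\Mod(\C_{X_{sa}})$ for the category of sheaves of vector spaces on the subanalytic site. A morphism $\alpha:F_1\to F_2$ in this category is a family of linear maps $F_1(U)\to F_2(U)$, $U\in\Op$, commuting with restrictions. The image of a bounded semialgebraic set under a polynomial map is subanalytic by definition, being a projection of its graph.

For a vector or a matrix, $|\cdot|$ is the largest modulus of an entry. A holomorphic function $f$ on $U\in\Op$ is \emph{tempered} if there are $C,N>0$ such that
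\begin{equation}\label{eq_temp}
|f(z)|\leq C\dist(z,\partial U)^{-N}\qquad(z\in U).
\end{equation}
Its derivatives then satisfy bounds of the same type, by Cauchy's inequalities. These functions are the sections of the sheaf $\Ot$.

We call a function \emph{moderate} on a bounded set $E\subset X^*$ if $|f(z)|\leq C|z|^{-N}$ on $E$ for some $C,N>0$. If $U\subset X^*$, then $\dist(z,\partial U)\leq|z|$ on $U$. Hence moderate holomorphic functions on $U$ are tempered.

A \emph{sector} is a set $S=\{re^{it};\ 0<r<R,\ t\in I\}$, where $R$ is less than the radius of $X$ and $I\subset\R$ is an open interval of length less than $2\pi$. It \emph{contains the direction} $\theta$ if $\theta\in I$. Powers of $z$ on $S$ are computed with $\arg z\in I$. A sequence $(z_\nu)$ in $S$ \emph{tends to $0$ along} $\theta$ if $z_\nu\to0$ and $\arg z_\nu\to\theta$.

\subsection{Meromorphic connections and their solutions}

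Let $\Mod_h(\D_{*0})$ be the category of germs at $0$ of meromorphic connections, or equivalently of holonomic modules over the ring $\D_{*0}$ of differential operators with meromorphic coefficients. A basis $\mathbf e$ of an object $\M$, written as a column, satisfies $\partial_z\mathbf e=A\mathbf e$ for a meromorphic matrix $A$. We take for $X$ any disc such that the matrices under consideration are holomorphic on $X^*$, and we regard $\M$ as a $\D_X$-module.

A solution of $\M$ is a local $\D_X$-linear map $\M\to\mathcal O_X$. On an open subset of $X^*$ we identify it with the image $u$ of $\mathbf e$, which satisfies $u'=Au$. A solution defined at $0$ vanishes near $0$, because $z$ is invertible on $\M$ and $\bigcap_Nz^N\mathcal O_{X,0}=0$.

For $\omega\in\zcz$, the connection $\Lc^\omega$ has rank one and matrix $\omega'$. With $\varrho:X\to X_{sa}$ the natural morphism of sites, one sets
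$$\Sw(\M):=\mathcal Hom_{\varrho_!\D_X}\big(\varrho_!(\M\otimes\Lc^\omega),\Ot\big).$$
Its sections are the solutions of $\M\otimes\Lc^\omega$ which take tempered values on a finite system of generators. A basis multiplied by a suitable power of $z$ is such a system. So, for $U\in\Op$ contained in $X^*$,
\begin{equation}\label{eq_sections}
\Sw(\M)(U)=\{e^\omega u;\ u'=Au\text{ on }U,\ e^\omega u\text{ is tempered on }U\}.
\end{equation}

\begin{df}
Let $\M_1,\M_2$ have matrices $A_1,A_2$. A holomorphic matrix $G$ on $X^*$ is \emph{horizontal} if $G'=A_2G-GA_1$, that is, if $u\mapsto Gu$ sends local solutions of $\M_1$ to solutions of $\M_2$.
\end{df}

The same equation expresses that $\mathbf e_2\mapsto G\mathbf e_1$ commutes with $\partial_z$. Since it is linear, its solutions on a small punctured disc extend uniquely to $X^*$. Therefore
\begin{equation}\label{eq_hom}
\Hom_{\D_{*0}}(\M_2,\M_1)=\{G\text{ horizontal and meromorphic at }0\},
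\end{equation}
and the contravariant functor $\Sw$ sends $G$ to the multiplication by $G$.

If $\phi\in\zl$ has leading term $bz^{-m}$, $b\neq0$, we put $\deg\phi:=m$. We also put $\deg0:=0$. A regular connection $\Rc$ has a basis in which $A=L/z$ with $L$ constant. For $\phi\in\zcz$, the connection $\Lc^\phi\otimes\Rc$ then has the fundamental matrix $e^\phi z^L$, and $z^L$, $z^{-L}$ are moderate on every sector.

\begin{df}
For $k\in\Z_{>0}$, $\mathsf{GM}_k$ is the full subcategory of $\Mod_h(\D_{*0})$ formed by the objects isomorphic to finite direct sums of connections $\Lc^\phi\otimes\Rc$, with $\Rc$ regular, $\phi\in\zcz$ and $\deg\phi<k$.
\end{df}

The next result (see \cite[Theorem 19.1]{Was}, \cite{Mal}) is used only in Subsection \ref{sub_all}. It plays no role for good models.

\begin{thm}[Hukuhara--Turrittin]\label{thm_HT}
Let $\M$ be a meromorphic connection of rank $p$. There are $l\in\Z_{>0}$ and $\phi_1,\dots,\phi_p\in\zl$ with the following property. Every direction is contained in a sector on which $\M$ has a fundamental matrix
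$$H\diag(e^{\phi_1},\dots,e^{\phi_p}),$$
with $H$ and $H^{-1}$ holomorphic and moderate.
\end{thm}

The $\phi_j$ are the \emph{determinant polynomials} of $\M$, and $\max_j\deg\phi_j$ is its \emph{Katz invariant}. The connections of Katz invariant less than $k$ form a full subcategory $\Mod_h(\D_{*0})_k$, which contains $\mathsf{GM}_k$.

\section{Growth of exponentials along Stokes directions}

We first construct points at which tempered functions are moderate. Then we choose a direction in which a given exponential is not.

For $q\in\zl$ with leading term $bz^{-m}$, $b\ne0$, set $\sigma_q(t):=\re(be^{-imt})$. The zeros of $\sigma_q$ in $\R$ are spaced by $\pi/m$, and $\sigma_q$ changes sign at each of them. Moreover
\begin{equation}\label{eq_lead}
r^m\re q(re^{it})\longrightarrow\sigma_q(t)\quad\text{as }r\to0,\text{ uniformly in }t.
\end{equation}
From now on, $\omega\in\zcz$ is fixed and $n:=\deg\omega\geq1$. By a \emph{Stokes direction} we mean a zero of $\sigma_\omega$.

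\subsection{Points where tempered functions are moderate}

\begin{lem}\label{lem_test}
Let $S$ be a sector containing a Stokes direction $\theta$, and let $\phi\in\zl$, $\deg\phi<n$. The set
$$U:=\{z\in S;\ \re(\omega+\phi)(z)<1\}$$
belongs to $\Op$ and contains a sequence $(z_\nu)$, tending to $0$ along $\theta$, such that
\begin{enumerate}
\item $\re(\omega+\phi)(z_\nu)=0$ for all $\nu$,
\item every function in $\Ot(U)$ is moderate on $\{z_\nu\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The open set $U$ is the image of a bounded semialgebraic set under $\zeta\mapsto\zeta^l$, so $U\in\Op$.

Put $f:=\omega+\phi$. Then $\sigma_f=\sigma_\omega$ changes sign at $\theta$. By \eqref{eq_lead}, for each small $\epsilon>0$ there is $r\in\,]0,\epsilon[$ such that $\re f$ has opposite signs at the two points $re^{i(\theta\pm\epsilon)}$. Hence $\re f$ has a zero on the arc of $S$ joining them. Letting $\epsilon\to0$, we get a sequence tending to $0$ along $\theta$ and satisfying (i).

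For large $\nu$, the disc of center $z_\nu$ and radius $|z_\nu|^{n+2}$ lies in $S$. Since $f'(z)=O(|z|^{-n-1})$, we have $|f-f(z_\nu)|=O(|z_\nu|)$ on this disc. So it lies in $U$ for large $\nu$. After discarding finitely many terms,
$$\dist(z_\nu,\partial U)\geq|z_\nu|^{n+2},$$
and (ii) follows from \eqref{eq_temp}.
\end{proof}

\subsection{Directions where an exponential is not moderate}

\begin{lem}\label{lem_dir}
Let $q\in\zl$, $q\neq0$.
\begin{enumerate}
\item If $\sigma_q(\theta)>0$, then $e^q$ is not moderate on any sequence tending to $0$ along $\theta$.
\item If $\deg q<n$, then $\sigma_q(\theta)>0$ for some Stokes direction $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m:=\deg q>0$. (i) By \eqref{eq_lead}, $\re q(z_\nu)\geq\frac12\sigma_q(\theta)|z_\nu|^{-m}$ for large $\nu$. (ii) The function $\sigma_q$ is positive on an open interval of length $\pi/m>\pi/n$, and such an interval contains a zero of $\sigma_\omega$.
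\end{proof}

\section{Tempered solutions and morphisms of connections}

In the first subsection we attach a matrix to each morphism of sheaves, bound it along a sequence, and obtain Morando's theorem. In the second we apply the same bound to arbitrary connections.

\subsection{Tempered solutions of good models}

In the next two statements, $\M_1$ and $\M_2$ are any meromorphic connections and $\alpha:\Sw(\M_1)\to\Sw(\M_2)$ is a morphism in $\Mod(\C_{X_{sa}})$.

\begin{lem}\label{lem_matrix}
There is a unique horizontal matrix $G$ such that $\alpha$ is the multiplication by $G$ on every $U\in\Op$ contained in $X^*$. This matrix determines $\alpha$.
\end{lem}

\begin{proof}
Let $D$ be an open disc relatively compact in $X^*$. Solutions on $D$ extend to a larger disc, so they are bounded, hence tempered. Take a fundamental matrix $Y$ of $\M_1\otimes\Lc^\omega$ on $D$ and apply $\alpha$ to its columns. By linearity, $\alpha(Y)Y^{-1}$ is the unique holomorphic matrix by which $\alpha$ acts on $D$. It satisfies $G'=A_2G-GA_1$, as the terms $\omega'$ cancel.

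Since $\alpha$ commutes with restriction to smaller discs, these matrices glue to a matrix $G$ on $X^*$. For the same reason, $\alpha(v)=Gv$ for every section $v$ on a set $U\subset X^*$. Finally, a section on an arbitrary $U\in\Op$ is determined by its restriction to $U\setminus\{0\}$.
\end{proof}

We call $G$ \emph{the matrix of $\alpha$}. By Lemma \ref{lem_matrix} and \eqref{eq_hom}, the map
\begin{equation}\label{eq_map}
\Hom_{\D_{*0}}(\M_2,\M_1)\longrightarrow\Hom_{\C_{X_{sa}}}\big(\Sw(\M_1),\Sw(\M_2)\big)
\end{equation}
is injective, and $\alpha$ is in its image as soon as $G$ is meromorphic. By Riemann's removable singularity theorem, it is enough for $G$ to be moderate near $0$.

\begin{prop}\label{prop_bound}
Let $G$ be the matrix of $\alpha$, and let $S$, $\phi$ and $(z_\nu)$ be as in Lemma \ref{lem_test}. If $e^\phi h$ is a solution of $\M_1$ on $S$ and $h$ is moderate on $S$, then $Gh$ is moderate on $\{z_\nu\}$.
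\end{prop}

\begin{proof}
On the set $U$ of Lemma \ref{lem_test}, $e^{\omega+\phi}$ is bounded. So $e^{\omega+\phi}h\in\Sw(\M_1)(U)$ by \eqref{eq_sections}. Its image $e^{\omega+\phi}Gh$ under $\alpha$ is tempered on $U$, hence moderate on $\{z_\nu\}$. At these points $|e^{\omega+\phi}|=1$.
\end{proof}

\begin{thm}[Morando]\label{thm_good}
Let $k\in\Z_{>0}$ and $\omega\in\zcz$, $\deg\omega\geq k$. Then $\Sw:\mathsf{GM}_k^{\mathrm{op}}\to\Mod(\C_{X_{sa}})$ is fully faithful.
\end{thm}

\begin{proof}
The map \eqref{eq_map} is compatible with finite direct sums. So we may assume that $\M_1$ and $\M_2$ have fundamental matrices $e^\phi z^{L_1}$ and $e^\psi z^{L_2}$, with $\phi,\psi\in\zcz$ of degree less than $n$. Let $G$ be the matrix of a morphism $\alpha$. As $G$ is horizontal, on each sector there is a constant matrix $C$ such that
\begin{equation}\label{eq_block}
z^{-L_2}\,G\,z^{L_1}=e^{\psi-\phi}\,C.
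\end{equation}

If $\phi=\psi$, then $G=z^{L_2}Cz^{-L_1}$ is moderate on each sector, hence near $0$.

If $\phi\neq\psi$, Lemma \ref{lem_dir}(ii) gives a Stokes direction $\theta$ with $\sigma_{\psi-\phi}(\theta)>0$. Take a sector containing $\theta$ and apply Proposition \ref{prop_bound} to the columns of $z^{L_1}$. It shows that the left-hand side of \eqref{eq_block} is moderate on a sequence tending to $0$ along $\theta$. By Lemma \ref{lem_dir}(i), $e^{\psi-\phi}$ is not. Thus $C=0$, and $G=0$ on $X^*$ by analytic continuation.

In both cases $G$ is meromorphic, so \eqref{eq_map} is bijective.
\end{proof}

\subsection{Tempered solutions of arbitrary connections}\label{sub_all}

For a general connection, the decomposition of the solutions by exponentials depends on the sector. One Stokes direction is then no longer enough, and we use all of them.

\begin{thm}\label{thm_all}
Let $k\in\Z_{>0}$ and $\omega\in\zcz$, $\deg\omega\geq k$. Then \eqref{eq_map} is bijective for all $\M_1,\M_2\in\Mod_h(\D_{*0})_k$.
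\end{thm}

\begin{proof}
Let $G$ be the matrix of a morphism $\alpha$. For $d\geq0$, say that a function has \emph{growth $d$} on a set if it is bounded there by $C|z|^{-N}\exp(C|z|^{-d})$ for some $C,N>0$. We must show that $G$ has growth $0$ near the origin.

Apply Theorem \ref{thm_HT} to $\M_1$ and $\M_2$, with a common $l$. Every direction is contained in a sector $S$ on which they have fundamental matrices $H_1\diag(e^{\phi_j})$ and $H_2\diag(e^{\psi_i})$. As $G$ is horizontal, there are constants $c_{ij}$, depending on $S$, such that
\begin{equation}\label{eq_entries}
H_2^{-1}GH_1=\big(c_{ij}\,e^{\psi_i-\phi_j}\big)_{i,j}\quad\text{on }S.
\end{equation}
All the exponents have degree at most $n-1/l$, and finitely many such sectors cover a punctured disc. So $G$ has growth $n-1/l$ near $0$. By descending induction it suffices to prove the following: if $G$ has growth $d$ near $0$, where $d\in\frac1l\Z$ and $0<d<n$, then it has growth $d':=d-1/l$ near $0$.

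\smallskip
\underline{Step 1}: $G$ has growth $d'$ near $0$ on the ray of each Stokes direction $\theta$.

Use \eqref{eq_entries} on a sector $S$ containing $\theta$. Fix $i,j$ with $c_{ij}\neq0$ and put $q:=\psi_i-\phi_j$. It is enough to show that $e^q$ has growth $d'$ on the ray. This is clear if $\deg q\leq d'$. Two cases remain.

Suppose $\deg q=d$. By \eqref{eq_entries} and Proposition \ref{prop_bound}, applied to $\phi_j$ and the $j$-th column of $H_1$, the function $e^q$ is moderate on a sequence tending to $0$ along $\theta$. Lemma \ref{lem_dir}(i) gives $\sigma_q(\theta)\leq0$. Thus the leading term of $q$ has nonpositive real part on the ray, and the other terms have degree at most $d'$.

Suppose $\deg q>d$. By \eqref{eq_entries} and the hypothesis on $G$, $e^q$ has growth $d$ on $S$. Hence $\sigma_q\leq0$ near $\theta$, by \eqref{eq_lead}. Since $\sigma_q$ changes sign at its zeros, $\sigma_q(\theta)<0$. So $e^q$ is bounded near $0$ on the ray.

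\smallskip
\underline{Step 2}: $G$ has growth $d'$ between two consecutive Stokes directions.

This is the Phragm\'en--Lindel\"of argument (cf. \cite[\S5.6]{Tit}). Write the two directions as $\tau\pm\frac\pi{2n}$, fix a small $R>0$ and set
$$T:=\Big\{z;\ 0<|z|\leq R,\ |\arg z-\tau|\leq\frac\pi{2n}\Big\},\qquad w:=e^{i\tau}/z.$$
For $0\leq s<n$, the principal branch of $w^s$ satisfies $\re w^s\geq\cos\big(\frac{\pi s}{2n}\big)|z|^{-s}$ on $T$, and the cosine is positive. By Step 1, for large $B$ and $N$ the matrix
$$F:=z^N\exp(-Bw^{d'})\,G$$
is bounded on $\partial T\setminus\{0\}$, say by $K$. Choose $s$ with $d<s<n$. As $G$ has growth $d$, for every $\epsilon>0$ the matrix $\exp(-\epsilon w^s)F$ tends to $0$ when $z\to0$ in $T$. By the maximum principle it is bounded by $K$ on $T$. Letting $\epsilon\to0$ gives $|F|\leq K$, so $G$ has growth $d'$ on $T$.

The $2n$ sets $T$ cover a punctured disc, which completes the induction.
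\end{proof}

Sections of $\Sw(\M)$ defined at $0$ vanish near $0$. Hence $\Sw(\M)$ coincides with the extension by zero $\Sw(\M)_{X\setminus\{0\}}$ used in \cite[Theorem 3.2.2]{Mor}.

\begin{cor}\label{cor_iso}
Let $\deg\omega\geq k$ and $\M_1,\M_2\in\Mod_h(\D_{*0})_k$. Then $\Sw(\M_1)\simeq\Sw(\M_2)$ if and only if $\M_1\simeq\M_2$. In that case,
\begin{enumerate}
\item[(a)] the local systems of solutions of $\M_1$ and $\M_2$ on $X^*$ are isomorphic,
\item[(b)] $\M_1$ and $\M_2$ have the same determinant polynomials, with the same multiplicities.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm_all}, mutually inverse morphisms of sheaves come from mutually inverse morphisms of connections. The data in (a) and (b) depend only on the isomorphism class of a connection.
\end{proof}

According to \cite[Theorem 3.2.2]{Mor}, when $\deg\omega>k$, conditions (a) and (b) should conversely imply $\Sw(\M_1)\simeq\Sw(\M_2)$. They do not, because they forget how the monodromy is distributed among the determinant polynomials.

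\begin{ex}\label{ex}
Let $k\geq2$, and let $\M_1,\M_2\in\mathsf{GM}_k$ have the fundamental matrices
$$\diag\big(e^{1/z},\,z^{1/2}\big)\qquad\text{and}\qquad\diag\big(z^{1/2}e^{1/z},\,1\big).$$
Both monodromies are conjugate to $\diag(1,-1)$, and both connections have the determinant polynomials $1/z$ and $0$, each with multiplicity one. So (a) and (b) hold. The second system has a nonzero solution meromorphic at $0$ and the first has none, so $\M_1\not\simeq\M_2$. Theorem \ref{thm_good} alone then gives $\Sw(\M_1)\not\simeq\Sw(\M_2)$.

For $k=1$, put $\zeta:=z^{-1/2}$ and let $\mathcal E_\lambda$, $\Rc_\lambda$ have the fundamental matrices
$$z^\lambda\begin{pmatrix}e^\zeta&e^{-\zeta}\\ \zeta e^\zeta&-\zeta e^{-\zeta}\end{pmatrix}\qquad\text{and}\qquad\diag\big(z^\lambda,z^{\lambda+1/2}\big).$$
Both monodromies have the eigenvalues $\pm e^{2\pi i\lambda}$. The connections $\mathcal E_0\oplus\Rc_{1/4}$ and $\mathcal E_{1/4}\oplus\Rc_0$ have Katz invariant $1/2$ and satisfy (a) and (b). Again only the second has a nonzero meromorphic solution. By Corollary \ref{cor_iso}, their images under $\Sw$ are not isomorphic.
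\end{ex}

\end{document}
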